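\documentclass{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\DeclareMathOperator{\ex}{ex}

\title{Topological Tur\'an Numbers of Coreless Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
If a two dimensional complex collapses to a graph then $n^2(\log n)^{O(1)}$ triangles on $n$ vertices are shown to force a homeomorphic copy of it. The logarithms are necessary: a disc with two concentric fins has superquadratic Tur\'an number, and with more fins every fixed power of $\log n$ is exceeded. In contrast $O(n^2)$ triangles force any given connected surface with boundary. This completes the determination of the order of growth for compact connected surfaces.
\end{abstract}
\maketitle

\section{Introduction}
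A complex here is a finite simplicial complex of dimension at most two, and a copy of $X$ is a subcomplex homeomorphic to $X$. Write $\ex(n,X)$ for the largest number of triangles in a complex on $n$ vertices with no copy of $X$. Call $X$ coreless if every nonempty set of its triangles covers some edge exactly once, or equivalently if $X$ collapses to a graph. An example is the disc with $k$ fins,
$$X_k=\big(\{|z|\leq k+1\}\times\{0\}\big)\ \cup\ \bigcup_{i=1}^k\big(\{|z|=i\}\times[0,1]\big)\ \subseteq\ \mathbb{C}\times\mathbb{R},$$
which collapses to a point. Asymptotic notation refers to $n\rightarrow\infty$ with the excluded complex fixed.

\begin{theorem}\label{main}
Every coreless complex $X$ has $\ex(n,X)\leq n^2(\log n)^{O(1)}$. No single exponent serves for all $X$: for every even $k\geq 2$ there is $c>0$ such that for large $n$
$$c\,n^2\left({\log n\over\log\log n}\right)^{k/4}\leq\ex(n,X_k)\leq n^2(\log n)^{k+3+o(1)}.$$
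\end{theorem}

For surfaces the logarithms disappear.

\begin{theorem}\label{surf}
If $S$ is a compact connected surface with nonempty boundary, orientable or not, and $S$ is not a disc, then $\ex(n,S)=\Theta(n^2)$. Also $\ex(n,X_1)=\Theta(n^2)$.
\end{theorem}

The problem of finding the order of $\ex(n,X)$ goes back to Linial and is Problem 1.1 of \cite{LNY}. For closed connected surfaces the order is $n^{5/2}$. This is due to Brown, Erd\H{o}s and S\'os \cite{BES} for the sphere, to Kupavskii, Polyanskii, Tomon and Zakharov \cite{KPTZ} in the orientable case and to Sankar \cite{Sa} in general. The closest earlier work is that of Feng and Shangguan \cite{FS}. They show that $\ex(n,X)=\Omega(n^{5/2})$ unless $X$ is coreless, and that a coreless $X$ has $\ex(n,X)=o(n^{2+\epsilon})$ for every $\epsilon>0$. The latter bound was known earlier for the cylinder and the M\"obius strip (\cite{KPTZ} and Tomon \cite{To}).

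These results leave open whether every coreless complex has $\ex(n,X)=O(n^2)$. That would be the analogue in dimension two of Mader's theorem \cite{M1} that $O(n)$ edges force a subdivision of any given graph. By Theorem \ref{surf} the analogue holds for surfaces and for $X_1$, and by Theorem \ref{main} it fails for $X_2$. The exact power of $\log n$ for $X_k$ with $k\geq2$ is not determined here.

Note that the freedom to choose the triangulation matters in Theorem \ref{surf}. Long tight cycles are triangulations of the cylinder or the M\"obius strip, and B.~Janzer \cite{Ja} avoids all of them with $\Omega(n^2\log n/\log\log n)$ triangles.

\section{Definitions}
Write $f_1Y$ and $f_2Y$ for the numbers of edges and triangles of a complex $Y$. The link $L_Y(v)$ is the graph on the neighbors of $v$ in which $xy$ is an edge if $vxy$ is a triangle. Paths have no repeated vertices. A fan at $v$ from $x$ to $y$ is the cone with apex $v$ over a path in $L_Y(v)$ from $x$ to $y$, and its inner vertices are the vertices of this path other than $x$ and $y$.

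A $2$-tree is a complex grown from one triangle by repeatedly adding the triangle spanned by an old edge and a new vertex. Note that its links are connected.

To prune $Y$ at level $D$ is to delete, for as long as possible, an edge lying in at most $D$ triangles together with those triangles, and then to delete the isolated vertices. This removes at most $Df_1Y$ triangles and leaves every remaining edge in more than $D$ triangles.

\begin{theorem}\label{fans}
Let $B$ be a $2$-tree and for $1\leq i\leq r$ let $x_i$ and $y_i$ be distinct neighbors of a vertex $v_i$ of $B$. There is $D$ such that every complex $Y$ with $f_2Y>Df_1Y$ admits an injective simplicial map $\phi:B\rightarrow Y$ and, for each $i$, a fan at $\phi v_i$ from $\phi x_i$ to $\phi y_i$, where the sets of inner vertices of the $r$ fans are nonempty, pairwise disjoint and disjoint from $\phi B$.
\end{theorem}

The fans may be arbitrarily long, so they are kept apart by a random coloring. Closing up paths in links inside random vertex sets is an idea of \cite{KPTZ} and \cite{Sa}. It is combined here with the following lemma.

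\begin{lemma}\label{cluster}(Related to Mader \cite{M2})
If $t\geq1$ then every graph $L$ with vertex set $V$ has pairwise disjoint sets of vertices, called clusters, such that each cluster is contained in a $(t+1)$-connected subgraph of $L$ and all but at most $2t(t+1)|V|$ edges have both ends in one cluster.
\end{lemma}
\begin{proof}
If $|V|\leq t$ no clusters are needed. For $|V|>t$ the following is proven by induction on $|V|$: given any $R\subseteq V$ with $|R|\leq 2t$, the clusters can be chosen disjoint from $R$ and so that at most $2t(t+1)(|V|-t)$ edges are missed.

If $|V|=t+1$ take no clusters. If $L$ is $(t+1)$-connected take the single cluster $V\setminus R$, which misses at most $2t|V|\leq 2t(t+1)(|V|-t)$ edges.

Otherwise $|V|\geq t+2$ and some two vertices are separated by at most $t$ others, and hence also by exactly $t$ others. Thus $V=V_1\cup V_2$ with $|V_1\cap V_2|=t$, with $t<|V_i|<|V|$, and with every edge inside $V_1$ or inside $V_2$. The sets $R\setminus V_1$ and $R\setminus V_2$ are disjoint, so assume that $|R\setminus V_1|\leq t$. Apply the induction hypothesis to $L[V_1]$ with the set $R\cap V_1$ and to $L[V_2]$ with the set $(R\setminus V_1)\cup(V_1\cap V_2)$. All of the resulting clusters avoid $R$, and they are pairwise disjoint because those of $L[V_2]$ avoid $V_1$. The bound on missed edges follows from $(|V_1|-t)+(|V_2|-t)=|V|-t$.
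\end{proof}

\smallskip\noindent{\it Proof of Theorem \ref{fans}:}
Let $B$ have $w$ vertices, assume that $r\geq 1$ and take
$$D>w^2+4r^{w+1}w^2(w+1).$$
After pruning at level $D$ the complex $Y$ is nonempty and has every edge in more than $D$ triangles, so that $f_1Y\leq 3f_2Y/D$.

Choose $\phi$ at random as follows. Send the first triangle of $B$ to a uniformly chosen ordered triangle of $Y$. When a vertex is added to $B$ over an edge $e$, send it to the third vertex of a uniformly chosen triangle containing $\phi e$. The uniform measure on ordered triangles is preserved by permuting the vertices and by resampling one vertex given the other two. Hence every ordered triangle of $B$ has uniformly distributed image. Each new vertex has more than $D$ equally likely images, so $\phi$ fails to be injective with probability at most $w^2/D$.

Independently of $\phi$ give the vertices of $Y$ independent uniform colors from $\{1,\ldots,r\}$, and write $U_i$ for the set with color $i$. Let $E_i$ be the event that $\phi$ is injective but there is no fan at $\phi v_i$ from $\phi x_i$ to $\phi y_i$ whose inner vertices form a nonempty subset of $U_i\setminus\phi B$. Let $M_i$ be the event that all vertices of $\phi B$ have color $i$. Given $\phi$, the event $E_i$ depends only on colors outside $\phi B$. Therefore
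$$\P(E_i)=r^w\,\P(E_i\cap M_i).$$

To bound the right side condition instead on the coloring. For each vertex $a$ of $Y$ apply Lemma \ref{cluster} with $t=w$ to the subgraph of $L_Y(a)$ induced by the vertices of color $i$. Call an ordered triangle $(a,b,c)$ bad if $b$ and $c$ have color $i$ but do not lie in one cluster for $a$. The links have $2f_1Y$ vertices in total, so the fraction of ordered triangles which are bad is at most
$${2\cdot 2w(w+1)\cdot 2f_1Y\over 6f_2Y}\leq{4w(w+1)\over D}.$$
Order each of the fewer than $w$ triangles of $B$ containing $v_i$ with $v_i$ first. The probability that one of them has bad image is at most $4w^2(w+1)/D$.

Suppose that none has, that $\phi$ is injective and that $M_i$ holds. Since $L_B(v_i)$ is connected and the clusters are disjoint, $\phi x_i$ and $\phi y_i$ lie in one cluster for $\phi v_i$. By Menger's theorem they are connected in $L_Y(\phi v_i)$ by $w+1$ internally disjoint paths of color $i$. At most one of these is a single edge and at most $w-2$ have an inner vertex in $\phi B$, so $E_i$ does not occur.

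Thus $\P(E_i)\leq 4r^ww^2(w+1)/D$. By the choice of $D$, with positive probability $\phi$ is injective and no $E_i$ occurs. The $r$ fans so obtained have inner vertices of different colors.
\hfill$\square$\medskip

\smallskip\noindent{\it Proof of Theorem \ref{surf}:}
The three element subsets of $\mathbb{Z}/n$ with sum zero are $n^2/6-O(n)$ triangles of which no two share an edge. Every triangulation of $S$ or of $X_1$ has two triangles which do, and this gives the lower bounds. Since $f_1Y\leq{n\choose2}$, for the upper bounds it suffices to find $S$ and $X_1$ inside the configurations of Theorem \ref{fans}.

By the classification of surfaces $S$ is a boundary connected sum of annuli, M\"obius strips and tori with one hole. Each of these is a square with one or two bands running from its top side to its bottom side. Placing the squares side by side presents $S$ as a rectangle with bands from top to bottom. Regard the middle horizontal third of the rectangle as one more band. Then $S$ consists of two disjoint discs and some number $m$ of disjoint bands, each running from the first disc to the second.

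Shrink one of the two free sides of the $i$th band to a point $x_i$. These sides are disjoint arcs of $\partial S$, so the homeomorphism type does not change. The $i$th band is now a disc which meets the first disc in an arc $x_iy_i$ and the second in an arc $x_iz_i$.

Let $B$ be the $2$-tree with triangles $abx_i$, $ax_iy_i$ and $bx_iz_i$ for $1\leq i\leq m$. List the edges $x_iy_i$ in the order and with the directions in which the corresponding arcs occur around the first disc, and ask for a fan at $a$ from the end of each edge but the last to the start of the next. Together with the triangles $ax_iy_i$ these fans form the cone with apex $a$ over a path. This is a disc on whose boundary the edges $x_iy_i$ lie just as the arcs do on the first disc. Do the same at $b$ with the edges $x_iz_i$ and the second disc. Finally ask for a fan at each $x_i$ from $y_i$ to $z_i$.

Theorem \ref{fans} supplies all of these fans at once. Every face of a fan which is not contained in one of its two end edges has an inner vertex. Hence the two cones meet only in the points $x_i$, the fans at the $x_i$ are pairwise disjoint, and the fan at $x_i$ meets the cones exactly in $x_iy_i$ and $x_iz_i$. The union of the cones and these fans, which omits the triangles $abx_i$, is therefore a copy of $S$.

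For $X_1$ let $B$ have the triangles $u_1u_2u_3$, $u_iu_{i+1}p_i$ and $u_iu_{i+1}q_i$ with $i\in\mathbb{Z}/3$. Ask for fans at $u_i$ from $p_{i-1}$ to $p_i$ and from $q_{i-1}$ to $q_i$. The union of $B$ and the six fans is a triangle with two annuli attached along its boundary, which is $X_1$.
\hfill$\square$\medskip

\section{coreless complexes}
As in \cite{FS} the upper bound comes from embedding a graph and then undoing a collapse. The gain comes from keeping all of the fans short.

\begin{definition}
To attach a flap to a cell complex along a path in its $1$-skeleton is to add a new edge connecting the two ends of the path and a $2$-cell bounded by the resulting cycle. Say that $X$ has depth at most $k$ if it is homeomorphic to $W_k$, where $W_0$ is a simple graph and each $W_i$ is obtained from $W_{i-1}$ by attaching finitely many flaps along paths of $W_{i-1}$.
\end{definition}

Note that reversing a collapse to a graph shows that a coreless $X$ has depth at most $f_2X$.

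\begin{theorem}\label{upper}
If $X$ has depth at most $k$ then there is $C$ such that, for $n\geq16$, every complex $Y$ on at most $n$ vertices with
$$f_2Y>C(\log n)^{k+2}(\log\log n)^{k+1}f_1Y$$
contains a copy of $X$.
\end{theorem}

For the proof fix $n\geq 16$ and write $\Lambda=\log_2n$, $\rho=\lceil12\Lambda\ln(2\Lambda)\rceil$ and $\ell=2\rho$. Call two vertices of a graph $t$-joined if after deleting any set of at most $t$ other vertices they are still connected by a path with at most $\ell$ edges.

\begin{lemma}\label{short}(Related to the region growing of Seymour \cite{Se})
The vertices of a graph with $v\leq n$ vertices and $e$ edges can be partitioned so that any two in the same part are $t$-joined and at most $(e+v)/6+2tv\Lambda$ edges run between different parts.
\end{lemma}
\begin{proof}
For a set $A$ of vertices let $\mu(A)$ be $|A|$ plus the number of edges inside $A$. Write $V$ for the vertex set, $\mu=\mu(V)\leq n^2$ and $\epsilon=1/(12\Lambda)$. It suffices to obtain by induction on $v$ the bound $(\epsilon\mu+tv)\log_2\mu$ for the number of edges between parts.

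If all pairs are $t$-joined use one part. Otherwise there is a set $F$ of at most $t$ vertices whose deletion leaves two vertices at distance more than $2\rho$. In the graph without $F$ the balls of radius $\rho$ about these two are disjoint. So the balls $A_0\subseteq\cdots\subseteq A_\rho$ about one of them have $\mu(A_\rho)\leq\mu/2$. Put $h_i=\log_2(\mu/\mu(A_i))$, so that $1\leq h_i\leq2\Lambda$.

Some $i<\rho$ has
$$\mu(A_{i+1})\leq(1+\epsilon h_i)\mu(A_i).$$
If not then, as $\log_2(1+u)\geq u$ for $0\leq u\leq1$, every $i<\rho$ has $h_{i+1}<(1-\epsilon)h_i$, and so $h_\rho<2\Lambda\exp(-\epsilon\rho)\leq1$, which is false.

Take $A=A_i$ for such an $i$ and $A'=V\setminus A$. An edge leaving $A$ either ends in $F$ or lies inside $A_{i+1}$. The number of these edges is thus at most
$$t|A|+\epsilon h_i\mu(A)\leq(\epsilon\mu(A)+t|A|)h_i.$$
Partition the graphs induced on $A$ and on $A'$ by induction, noting that vertices which are $t$-joined in a subgraph are $t$-joined in the whole graph. The number of edges between parts is at most
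$$(\epsilon\mu(A)+t|A|)(h_i+\log_2\mu(A))+(\epsilon\mu(A')+t|A'|)\log_2\mu\leq(\epsilon\mu+tv)\log_2\mu,$$
as required.
\end{proof}

\begin{lemma}\label{clean}
If $t\geq1$ then every complex $Y$ on at most $n$ vertices has a subcomplex $Y'$ such that
\newline (a) $f_2Y'\geq{1\over2}f_2Y-6t\Lambda f_1Y$,
\newline (b) every edge of $Y'$ lies in more than $t$ triangles of $Y'$ and
\newline (c) any two vertices in one component of $L_{Y'}(v)$ are $t$-joined in $L_Y(v)$.
\end{lemma}
\begin{proof}
Partition every link of $Y$ by Lemma \ref{short}, and delete each triangle $vxy$ for which $x$ and $y$ lie in different parts of $L_Y(v)$. This gives (c). The links have $3f_2Y$ edges and $2f_1Y$ vertices in total, so at most ${1\over2}f_2Y+({1\over3}+4t\Lambda)f_1Y$ triangles are deleted. Pruning at level $t$ then gives (b), preserves (c) and costs at most $tf_1Y$ more triangles.
\end{proof}

\smallskip\noindent{\it Proof of Theorem \ref{upper}:}
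Let $W_k$ have $s$ cells and put $t=(2s\ell)^{k+1}$. Repeated use of Lemma \ref{clean} gives $Y=Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_{k+1}$ with $Y_{j+1}=Y_j'$ and
$$f_2Y_j\geq2^{-j}f_2Y-12t\Lambda f_1Y.$$
Since $t\Lambda=O((\log n)^{k+2}(\log\log n)^{k+1})$, the complex $Y_{k+1}$ contains a triangle if $C$ is large enough.

Call a subcomplex $Z\subseteq Y_j$ coherent in $Y_j$ if for every vertex $v$ of $Z$ the neighbors of $v$ in $Z$ all lie in one component of $L_{Y_j}(v)$. Complexes $Z_0\subseteq\cdots\subseteq Z_k$ will be found such that $Z_i$ is a subdivision of $W_i$, is coherent in $Y_{k-i}$ and has at most $(2s\ell)^{i+1}$ vertices. In particular no more than $t$ vertices are ever in use, and $Z_k$ is the required copy of $X$.

Choose a vertex $z$ of $Y_{k+1}$. By (b) a component of its link in $Y_{k+1}$ has more than $t$ vertices. Place the vertices of $W_0$ at distinct vertices of this component. By (c) the edges of $W_0$ can be realized one at a time as paths of length at most $\ell$ in $L_{Y_k}(z)$ whose inner vertices have not been used. The resulting graph $Z_0$ has at most $s\ell$ vertices. It is coherent in $Y_k$ because every neighbor of $v$ in $Z_0$ is adjacent to $z$ in $L_{Y_k}(v)$.

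Now let $Z_{i-1}$ be coherent in $Y_{j+1}$, where $j=k-i$, and treat the new flaps of $W_i$ one at a time. Such a flap is to be attached along a path $v_0v_1\cdots v_m$ of $Z_{i-1}$. By (b) there are distinct unused vertices $w_1,\ldots,w_m$ with each $v_{p-1}v_pw_p$ a triangle of $Y_{j+1}$. For $0<p<m$ the vertices $w_p$ and $w_{p+1}$ are adjacent in $L_{Y_{j+1}}(v_p)$ to $v_{p-1}$ and $v_{p+1}$ respectively, so by coherence they lie in one component of this link. By (c) there is in $Y_j$ a fan at $v_p$ from $w_p$ to $w_{p+1}$ with at most $\ell$ triangles whose inner vertices, if any, have not been used. Choose these fans in turn.

The $m$ triangles and $m-1$ fans form a disc. Its boundary consists of $v_0\cdots v_m$ and a path $v_0w_1\cdots w_mv_m$ of length at most $m\ell$, which is taken as the subdivision of the new edge of the flap. Every face of the disc outside $v_0\cdots v_m$ contains a new vertex, so the disc meets what was built before exactly in this path.

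Let $Z_i$ be the union of $Z_{i-1}$ and these discs. The number of vertices has grown by a factor of at most $1+s\ell\leq2s\ell$. The link of a vertex within one of the discs is connected, and for a vertex of $Z_{i-1}$ it contains a neighbor in $Z_{i-1}$. A new vertex lies in only one disc. Hence $Z_i$ is coherent in $Y_j$.
\hfill$\square$\medskip

The lower bound uses a complex in which every triangle contains one of a few special vertices, while curvature forces an embedded disc of large radius to contain many of them. Recall from Erd\H{o}s and Sachs \cite{ES} that if $d\geq4$ and $g\geq3$ then there is a $d$-regular graph with girth at least $g$ and at most $d^g$ vertices.

\begin{definition}
For a prime $q$ and an integer $g\geq6$ let $G$ be a $q^2$-regular graph with girth at least $g$ and at most $q^{2g}$ vertices. The affine plane $\F_q^2$ has $q^2+q$ lines, so by Vizing's theorem a line $\lambda(e)$ can be assigned to each edge $e$ of $G$ in such a way that edges with a common end receive different lines. Let $H(q,g)$ be the complex on the disjoint union of $V(G)$ and $\F_q^2$ generated by the triangles $e\cup\{h\}$ with $h\in\lambda(e)$. Call the points of $\F_q^2$ hubs.
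\end{definition}

Note that every triangle has exactly one hub and that no two hubs are adjacent. Also $f_2H(q,g)=q|E(G)|$, while $f_1H(q,g)\leq|E(G)|+q^2|V(G)|=3|E(G)|$.

\begin{lemma}\label{growth}
If $\Delta\subseteq H(q,g)$ is a triangulated disc and some hub of $\Delta$ is at distance at least $2j$ from $\partial\Delta$ in the $1$-skeleton of $\Delta$, then $q^2\geq(g/6)^j$.
\end{lemma}
\begin{proof}
The link in $\Delta$ of an interior hub is a cycle of $G$, and so has length at least $g$. The link of any other interior vertex $v$ is a cycle which alternates between hubs and vertices of $G$. It is not a $4$-cycle $xhyh'$, since the different lines $\lambda(vx)$ and $\lambda(vy)$ cannot both contain $h$ and $h'$. Thus every interior vertex of $\Delta$ has degree at least $6$.

It follows that every $4$-cycle of $\Delta$ has a chord. Indeed it bounds a triangulated subdisc, in which Euler's formula reads
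$$\sum_{v\ {\rm interior}}(6-\deg v)+\sum_{v\ {\rm boundary}}(4-\deg v)=6$$
with degrees taken in the subdisc. The first sum is at most zero, so one of the four boundary vertices has degree $2$, and the triangle containing it supplies the chord. In particular any two common neighbors in $\Delta$ of two different hubs are adjacent in $G$. As $G$ has no triangles, two hubs have at most two common neighbors in $\Delta$.

Form a graph $P$ on the hubs of $\Delta$ as follows. For every edge $e$ of $G$ which lies in two triangles $e\cup\{h\}$ and $e\cup\{h'\}$ of $\Delta$, draw an edge from $h$ to $h'$ through these triangles. This is a plane drawing, and by the last paragraph there are no multiple edges. If a hub is at distance at least $2$ from $\partial\Delta$ then no edge of its link lies in $\partial\Delta$, so its degree in $P$ is at least $g$.

Let $A_i$ be the ball of radius $i$ in $P$ about the given hub. Hubs adjacent in $P$ are at distance $2$ in $\Delta$, so for $i<j$ all hubs of $A_i$ are at distance at least $2$ from $\partial\Delta$. They therefore have degree at least $g$ in the simple planar graph $P[A_{i+1}]$, whose average degree is less than $6$. Hence $g|A_i|\leq6|A_{i+1}|$ for $i<j$, and $q^2\geq|A_j|\geq(g/6)^j$.
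\end{proof}

\begin{lemma}\label{deep}
Every triangulation $T$ of $X_k$ contains a triangulated disc $\Delta$ with a triangle all of whose vertices are at distance at least $k$ from $\partial\Delta$ in the $1$-skeleton of $\Delta$.
\end{lemma}
\begin{proof}
The set of points with no neighborhood homeomorphic to the plane is closed and is a union of open simplices of $T$, so it is a subcomplex. Its components are the $k$ top circles of the fins and the circles $C_i=\{|z|=i\}\times\{0\}$ for $1\leq i\leq k+1$. The closures of the components of its complement are also subcomplexes. Hence the horizontal disc is a subcomplex $\Delta$, in which $C_1,\ldots,C_{k+1}=\partial\Delta$ are disjoint nested cycles. Take any triangle inside $C_1$. An edge path in $\Delta$ from one of its vertices to $\partial\Delta$ has a vertex on each of these $k+1$ cycles.
\end{proof}

Note that by the last two lemmas $H(q,g)$ has no copy of $X_2$ once $g>6q^2$. So no constant lower bound on $f_2Y/f_1Y$ forces a copy of $X_2$ in $Y$. A standard random packing converts such examples into dense ones.

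\begin{lemma}\label{pack}
If $H$ is a complex with at most $n$ vertices and at least one triangle, then there is a complex $Y$ on $n$ vertices with
$$f_2Y\geq{f_2H\over12f_1H}{n\choose2}$$
in which every triangulated disc is isomorphic to a subcomplex of $H$.
\end{lemma}
\begin{proof}
Place $M=\lceil{n\choose2}/(6f_1H)\rceil$ images of $H$ on $n$ vertices by independent uniform injections. Keep a triangle of one image if none of its edges belongs to another image. A given triangle is lost with probability at most $3(M-1)f_1H/{n\choose2}\leq{1\over2}$, so for some placement at least ${1\over2}Mf_2H$ are kept. Let $Y$ consist of the $n$ vertices, the kept triangles and their edges. Kept triangles from different images share no edge, and in particular are distinct. Any two triangles of a triangulated disc are connected by a chain of triangles in which consecutive ones share an edge, so a disc in $Y$ lies in one image.
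\end{proof}

\smallskip\noindent{\it Proof of Theorem \ref{main}:}
The first statement follows from Theorem \ref{upper} and $f_1Y\leq{n\choose2}$.

For the upper bound on $\ex(n,X_k)$ it suffices to see that $X_k$ has depth at most $k+1$. With $C_i$ as above, cut each annulus between $C_i$ and $C_{i+1}$ and each fin into three quadrilaterals along the half planes where $\arg z$ is a multiple of $2\pi/3$. Let $W_0$ consist of the radial edges, the vertical edges and two of the three edges of $C_1$. The central disc is a flap on $W_0$ and gives $W_1$. For $1\leq i\leq k$ the three quadrilaterals between $C_i$ and $C_{i+1}$ and the three in the fin over $C_i$ are flaps on $W_i$ and give $W_{i+1}$.

For the lower bound write $k=2j$, let $n$ be large and put
$$g=\left\lfloor{\ln n\over j\ln\ln n}\right\rfloor.$$
By Bertrand's postulate there is a prime $q$ with ${1\over4}(g/6)^{j/2}\leq q<(g/6)^{j/2}$. The number of vertices of $H(q,g)$ is at most $2q^{2g}\leq g^{jg}\leq n$. Lemma \ref{pack} gives a complex $Y$ on $n$ vertices with
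$$f_2Y\geq{q\over36}{n\choose2}=\Omega\left(n^2\left({\log n\over\log\log n}\right)^{k/4}\right).$$
Suppose that $Y$ contains a copy of $X_k$. The disc of Lemma \ref{deep} is then isomorphic to a subcomplex of $H(q,g)$, in which the hub of the distinguished triangle is at distance at least $2j$ from the boundary. Lemma \ref{growth} gives $q^2\geq(g/6)^j$, contrary to the choice of $q$.
\hfill$\square$\medskip

\section{questions}
\noindent
For a coreless complex $X$ with $\ex(n,X)=\Omega(n^2)$ write
$$\theta(X)=\limsup_{n\rightarrow\infty}{\log(\ex(n,X)/n^2)\over\log\log n}.$$
By Theorem \ref{main} this is finite, and $k/4\leq\theta(X_k)\leq k+3$ for even $k\geq2$.

\noindent{\bf Question:} What is $\theta(X_k)$, and for which $X$ is $\theta(X)=0$?

The gap has two sources. The complex $H(q,g)$ has $q^2$ hubs but only about $q$ triangles per edge, whereas Theorem \ref{upper} asks for more triangles per edge than the copy has vertices. Also only the links of hubs have large girth in $H(q,g)$, whereas the upper bound allows a long fan at every vertex.

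\end{document}
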